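\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\bdry}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\title{Depth is not bounded among hyperbolic knots.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct genus one hyperbolic knots of arbitrarily large depth. That is, for each $k$ there is such a knot whose exterior has no taut foliation of depth less than $k$. The knots of large depth found by Cantwell and Conlon are iterated satellites, and ours show that essential tori are not needed. The Seifert matrix of our examples may be prescribed, their depth is bounded below by a linear function of their volume, and it stays large in solvable covers of bounded derived length. We also obtain closed hyperbolic $3$-manifolds of arbitrarily large depth with any given infinite first homology group.
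\end{abstract}

\maketitle

\section{Introduction}

A leaf of a codimension one foliation of a compact $3$-manifold has {\em depth $0$} if it is compact. It has {\em depth at most $d$} if the rest of its closure is a union of leaves of depth at most $d-1$. The depth of the foliation is the supremum of the depths of its leaves. For a compact oriented $3$-manifold $M$, let $\depth(M)$ be the least depth of a taut, transversely oriented foliation of $M$, or $\infty$ if no such foliation has finite depth. The {\em depth} of a knot $K$ in $S^3$ is the depth of its exterior\footnote{One often also asks that the foliation meet the boundary in circles, or that it have a minimal genus Seifert surface as a leaf. Such requirements can only raise the depth, so our lower bounds hold under these conventions too.}. Gabai proved that every knot has finite depth \cite{GabaiIII}, as does every closed hyperbolic $3$-manifold with positive first Betti number \cite{GabaiI}. Fibered knots have depth $0$. For background, see \cite{CandelConlon}.

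Cantwell and Conlon showed that iterated Whitehead doubles have arbitrarily large depth \cite{CC}. These knots are satellites and the proof rests on their companion tori, which leaves the question of whether depth is bounded among hyperbolic knots. Kobayashi found a hyperbolic knot of depth at least two \cite{Kobayashi}, and in the other direction Juh\'asz bounded depth from above in terms of the rank of sutured Floer homology \cite{Juhasz}. We know of no earlier hyperbolic knot that was shown to have depth greater than two. Here we show that there is no bound.

\begin{theorem}\label{thm:main}
There exist genus one hyperbolic knots of arbitrarily large depth.
\end{theorem}

In fact, given the Seifert matrix $V$ of any Seifert surface of positive genus, we produce for each $n\geq 3$ a hyperbolic knot $K_n$ with Seifert matrix $V$ and $\depth(K_n)\geq\lfloor n/3\rfloor$. So the Alexander polynomial and the signatures place no upper bound on depth either.

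The method resembles the argument that Baker and Manjarrez-Guti\'errez use to study handle numbers \cite{BMG}. They take a Whitehead double of a knot $J$ lying on a closed surface. As in a trick of Lyon \cite{Lyon}, the two complementary pieces of that surface give two Seifert surfaces. No genus one Seifert surface can cut through the exterior of $J$, because it would do so in an essential annulus. The complexity of the companion is therefore inherited by the double.

Our proof has two similar ingredients, with a leaf in place of the Seifert surface and a genus two surface in place of the companion torus. The curves in which a leaf meets the genus two surface divide it into two complementary pieces. Comparing the leaf with both pieces bounds the Euler characteristic of the part of the leaf that passes to the inside. This comparison is made one homological level at a time, so the bound does not depend on how complicated the leaf is. The absence of essential annuli then stops the leaf from going much further. The plan of gaining depth from each of a sequence of nested companions is that of Cantwell and Conlon, the index count is Thurston's \cite{ThurstonNorm}, and the pieces of our examples are supplied by a theorem of Myers \cite{Myers}.

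The obstruction, Theorem~\ref{thm:tower}, applies to any manifold that contains a suitable nested family of submanifolds. In Section~\ref{sec:more} we use it to see that $\depth(K_n)$ is at least a constant times the volume of $K_n$, that depth stays large in solvable covers, and that closed examples exist as well.

\begin{theorem}\label{thm:closed}
For each infinite, finitely generated abelian group $A$ and each integer $k$, there exists a closed hyperbolic $3$-manifold $M$ with $H_1(M)\cong A$ and $k\leq\depth(M)<\infty$.
\end{theorem}

\section{A basic obstruction}

Let $M$ be a compact, connected, oriented $3$-manifold whose boundary is empty or a union of tori. Homology has integer coefficients. Our foliations are transversely oriented, with smooth leaves and a continuous tangent plane field. No transverse smoothness is assumed. A foliation $\F$ of $M$ is {\em taut} if every leaf meets a closed transversal, $\F$ is transverse to $\bdry M$, and the induced foliation of $\bdry M$ has no Reeb annuli. In particular, no closed leaf of a taut foliation bounds a compact submanifold, since a transversal could never both enter and leave it.

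A surface has a {\em saddle} tangency with $\F$ at a point if it is the graph $z=x^2-y^2$ in a chart about that point in which the leaves are the planes of constant $z$. We need the general position theorem of Roussarie and Thurston.

\begin{theorem}[\cite{Roussarie,ThurstonNorm}]\label{thm:RT}
Let $\F$ be a taut foliation of $M$, and let $\Sigma\subset\Int M$ be a closed, oriented, embedded, incompressible surface. Suppose that no component of $\Sigma$ is a sphere or is isotopic to a leaf. Then $\Sigma$ is isotopic to a surface that is transverse to $\F$ except at finitely many saddles. \qed
\end{theorem}

See also \cite[Section 9.5]{CandelConlon}, and \cite{GabaiKneser} for foliations that are not transversely smooth. We apply this to a disconnected surface. Connectedness plays no role in the proof, since the isotopies that remove the other tangencies carry along whichever sheets lie in their way. For smooth foliations this is also clear from the least area proof of Hass \cite{Hass}, as least area representatives of disjoint, non-parallel surfaces are disjoint \cite{FHS}.

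A {\em tower of height $n$} in $M$ is a sequence of compact connected $3$-manifolds
\[ M=Y_0\supset Y_1\supset Y_2\supset\dots\supset Y_n, \]
each contained in the interior of the one before it, with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item For $1\leq i\leq n$, the boundary $\Sigma_i=\bdry Y_i$ is a connected genus two surface that is incompressible in $M$.
\item For $1\leq i\leq n$, the map $H_1(Y_i)\to H_1(Y_{i-1})$ induced by inclusion is zero.
\item For $1\leq i<n$, no properly embedded annulus in $W_i=Y_i-\Int Y_{i+1}$ joins an essential curve of $\Sigma_i$ to an essential curve of $\Sigma_{i+1}$.
\end{enumerate}
Condition (T2) plays the part of the winding number zero of a Whitehead double.

\begin{theorem}\label{thm:tower}
If $M$ contains a tower of height $n$, then $\depth(M)\geq\lfloor n/3\rfloor$.
\end{theorem}

\begin{proof}
Let $\F$ be a taut foliation of $M$. Since $\Sigma_i$ bounds $Y_i$, it is not isotopic to a leaf. Apply Theorem~\ref{thm:RT} to $\Sigma_1\cup\dots\cup\Sigma_n$, and carry the tower along by an ambient isotopy. Now $\F$ induces an oriented singular foliation on each $\Sigma_i$ whose singularities all have index $-1$. As $\chi(\Sigma_i)=-2$, each $\Sigma_i$ has exactly two saddles. Fix the tower in this position. Set $O_0=M$ and $O_i=\Int Y_i$ for $i\geq1$.

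\begin{claim}\label{claim}
Suppose $0\leq j\leq n-3$, and let $\lambda$ be a leaf such that $\lambda\cap O_j$ is a closed subset of $O_j$. Then $\lambda$ is disjoint from $O_{j+3}$.
\end{claim}

The theorem follows from the claim. Indeed, let $k=\lfloor n/3\rfloor$. We show by induction that for $0\leq d<k$, every leaf $\lambda$ of depth at most $d$ misses $O_{3d+3}$. If $d=0$, then $\lambda$ is compact, and the claim applies with $j=0$. If $d>0$, then $\overline{\lambda}-\lambda$ is a union of leaves of depth at most $d-1$, and these miss $O_{3d}$. So $\lambda\cap O_{3d}$ is closed in $O_{3d}$, and the claim applies with $j=3d$. Hence no leaf of depth less than $k$ passes through the non-empty set $O_{3k}$, and $\F$ has depth at least $k$.

To prove the claim, suppose that $\lambda$ meets $O_{j+3}$.

\smallskip
{\em Step 1: $\lambda\cap O_j$ is a properly embedded surface in $O_j$.}
Take a short open transversal in $O_j$ through a point of $\lambda$. A leaf meets a transversal in a countable set, and here that set is also closed. By Baire's theorem it has an isolated point. Transporting this by holonomy along $\lambda$ shows that every point of $\lambda$ is isolated on a transversal through it. Thus $\lambda$ is embedded, and $\lambda\cap O_j$ is properly embedded because it is closed in $O_j$.

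\smallskip
{\em Step 2: We may assume that $\lambda$ meets $\Sigma_{j+1}$, $\Sigma_{j+2}$, and $\Sigma_{j+3}$ transversely, in curves that are non-trivial in $\pi_1(M)$.}
In a chart about a saddle of one of these surfaces, replace the graph of $x^2-y^2$ by the graph of $x^2-y^2+\epsilon\beta(x,y)$, where $\beta$ is a bump function equal to $1$ near the origin. For small $\epsilon$ the only tangency in the chart is still a saddle, now at height $\epsilon$. Since $\lambda$ meets the chart at only countably many heights, we may choose $\epsilon$ so that the saddle is not on $\lambda$. Do this at all six saddles. If the changes are small, then the three surfaces remain disjoint and inside $O_j$, and $\lambda$ still meets the interior of $Y_{j+3}$. We keep this perturbation only while deriving a contradiction for the leaf $\lambda$.

By Step 1, $\lambda$ now meets each of the three surfaces in finitely many circles. Each circle is a closed, non-singular leaf of the induced foliation. If it bounded a disk in the surface, the indices of the singularities in that disk would sum to $+1$, which is impossible. So the circle is essential in the surface, and it is non-trivial in $\pi_1(M)$ by (T1).

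\smallskip
{\em Step 3: Choosing one level of $\lambda$.}
Write $Y=Y_{j+1}$ and $\Sigma=\Sigma_{j+1}$. Then $\lambda\cap Y$ is a compact, transversely oriented surface that is properly embedded in $Y$. Let $Q$ be a component of it that meets the interior of $Y_{j+3}$.

By Step 1, algebraic intersection with $\lambda$ defines a homomorphism $H_1(O_j)\to\Z$. By (T2) it vanishes on every loop in $Y$. Hence there is a locally constant function $h\colon Y-\lambda\to\Z$ that increases by one whenever $\lambda$ is crossed in the positive direction. Let $m$ be the value of $h$ on the negative side of $Q$. Let $Y^-$ and $Y^+$ be the closures of $\{h\leq m\}$ and $\{h>m\}$, and put
\[ P=Y^-\cap Y^+, \qquad \Sigma^\pm=\Sigma\cap Y^\pm. \]
Then $P$ is a union of components of $\lambda\cap Y$, one of which is $Q$. The transverse orientation points from $Y^-$ into $Y^+$ along every component of $P$. The surfaces $\Sigma^-$ and $\Sigma^+$ are complementary in $\Sigma$, each has boundary $\bdry P$, and $\bdry Y^\pm=P\cup\Sigma^\pm$.

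Every component of $P$ meets $\Sigma$. Otherwise $\lambda$ is a closed leaf in $\Int Y$ and $P=\lambda$. The connected surface $\Sigma$ then lies in just one of $Y^\pm$, so $\lambda$ bounds the other, contrary to tautness.

\smallskip
{\em Step 4: $|\chi(P)|\leq1$.}
Let $v$ be a vector field along $\Sigma$ that directs the induced foliation and vanishes only at the two saddles. It is also a section of the oriented plane bundle $T\F$ over $\Sigma$, and as such each of its zeros has index $\pm1$. Along $\bdry P$ it is non-zero and tangent to $\bdry P$. Extend $v$ over $P$ as a vector field tangent to $P$ with isolated zeros. By the Poincar\'e--Hopf theorem, the indices of these zeros sum to $\chi(P)$.

The closed surface $P\cup\Sigma^-$ bounds $Y^-$, so the Euler number of $T\F$ on it is zero. Its boundary orientation agrees with the orientation of $T\F$ on every component of $P$. Counting the zeros of $v$ therefore gives
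\[ \chi(P)+\sum_{\text{saddles in }\Sigma^-}\pm1=0. \]
So $|\chi(P)|$ is at most the number of saddles in $\Sigma^-$. The same count on $P\cup\Sigma^+=\bdry Y^+$, where the orientation of every component of $P$ is reversed, shows that $|\chi(P)|$ is at most the number of saddles in $\Sigma^+$. Since $\Sigma$ has two saddles in all, $2|\chi(P)|\leq2$.

\smallskip
{\em Step 5: $\chi(P)\leq-2$.}
Cut $P$ along its circles of intersection with $\Sigma_{j+2}\cup\Sigma_{j+3}$. Then $\chi(P)$ is the sum of the Euler characteristics of the pieces. Each piece is orientable, has non-empty boundary by Step 3, and is not a disk by Step 2. So no piece has positive Euler characteristic.

The component $Q$ contains a path from $\Sigma_{j+1}$ to the interior of $Y_{j+3}$. Hence some piece in $W_{j+1}$ meets both $\Sigma_{j+1}$ and $\Sigma_{j+2}$, and some piece in $W_{j+2}$ meets both $\Sigma_{j+2}$ and $\Sigma_{j+3}$. By (T3) and Step 2, neither is an annulus. Each therefore has Euler characteristic at most $-1$, and $\chi(P)\leq-2$.

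\smallskip
Steps 4 and 5 contradict each other. This proves the claim and the theorem.
\end{proof}

\section{Towers of every height exist.}

Call a compact orientable $3$-manifold {\em simple} if it is irreducible, its boundary is incompressible, and each properly embedded incompressible annulus or torus in it is boundary parallel. The simple manifolds below have no torus boundary components, so they contain no incompressible tori at all.

If two such manifolds are glued along a boundary component $\Sigma$ of genus at least two, then $\Sigma$ is incompressible in the union and the union is simple. Indeed, innermost disk arguments give the incompressibility and irreducibility. An incompressible annulus or torus that meets $\Sigma$ minimally is then cut by $\Sigma$ into incompressible annuli. These are boundary parallel in the two pieces, so by minimality it misses $\Sigma$.

We use the following case of Myers' theorem.

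\begin{theorem}[{\cite[Theorem 1.1]{Myers}}]\label{thm:Myers}
Let $N$ be a compact, connected, orientable $3$-manifold. Let $J$ be a non-empty union of disjoint properly embedded arcs in $N$ that meets each sphere of $\bdry N$ in at least two points. Then $J$ is homotopic, relative to its endpoints, to a union of disjoint properly embedded arcs with simple exterior. \qed
\end{theorem}

Fix an oriented genus two handlebody $H$. The linking number of two disjoint null-homologous curves in $H$ can be computed inside $H$, so it is the same for every orientation preserving embedding of $H$ in $S^3$. In particular, an oriented surface $F\subset H$ for which $H_1(F)\to H_1(H)$ is zero has a well-defined Seifert form.

\begin{lemma}\label{lem:pieces}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $N$ is a compact, connected, oriented $3$-manifold with no sphere boundary components, then there is a null-homotopic, orientation preserving embedding $H\to\Int N$ whose image has simple exterior.
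\item If $V$ is the Seifert matrix of a genus $g\geq1$ Seifert surface for a knot, then there is a genus $g$ surface $F\subset\Int H$ with connected boundary such that $H_1(F)\to H_1(H)$ is zero, $F$ has Seifert matrix $V$, and the exterior of $F$ in $H$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose a ball $B\subset\Int N$ and two arcs in $N-\Int B$ that are parallel into $\bdry B$. Use Theorem~\ref{thm:Myers} to homotope them to arcs with simple exterior. The union of $B$ with neighborhoods of the new arcs is a genus two handlebody, and both loops of its spine are null-homotopic in $N$.

For (b), place a Seifert surface with matrix $V$ in a ball in $\Int H$. Write it as a connected surface $F'$ together with one band. Since $b_1(F')=2g-1\geq1$, the exterior of $F'$ in $H$ has no sphere boundary components. Apply Theorem~\ref{thm:Myers} to the core of the band in this exterior. Reattach the band along the new arc, so as to keep the surface orientable, and call the result $F$. The exterior of $F$ in $H$ is the exterior of the new arc, so it is simple.

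A basis for $H_1(F)$ is given by a basis for $H_1(F')$ and a curve $x$ that runs once over the band. The curve $x$ has changed only by a homotopy of an arc outside a neighborhood of $F'$. So it is still null-homologous in $H$, and its linking numbers with push-offs of curves in $F'$ are unchanged. Adding full twists to the band restores the linking number of $x$ with its own push-off and does not alter the exterior. Thus $F$ has Seifert matrix $V$.
\end{proof}

Apply Lemma~\ref{lem:pieces}(a) with $N=S^3$ and with $N=H$. This gives embeddings $e\colon H\to S^3$ and $\psi\colon H\to\Int H$, with $\psi$ null-homotopic, for which
\[ E=S^3-\Int e(H) \qquad\text{and}\qquad W=H-\Int\psi(H) \]
are simple. The embedding $\psi$ is our genus two substitute for the Whitehead pattern. Fix a matrix $V$ and a surface $F$ as in Lemma~\ref{lem:pieces}(b). For $n\geq3$ and $1\leq i\leq n$, define
\[ U_i=e\psi^{n-i}(H),\qquad Y_i=S^3-\Int U_i,\qquad F_n=e\psi^{n-1}(F),\qquad K_n=\bdry F_n. \]
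Thus $F_n\subset U_1\subset U_2\subset\dots\subset U_n$, and $F_n$ is a Seifert surface for the knot $K_n$ with Seifert matrix $V$. Let $X_n$ be the exterior of a thin neighborhood of $K_n$.

\begin{lemma}\label{lem:knots}
The manifolds $Y_1\supset\dots\supset Y_n$ form a tower of height $n$ in $X_n$, and the knot $K_n$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $Z$ be the manifold obtained by cutting $X_n$ along $F_n$. Its boundary consists of two copies $F^+$ and $F^-$ of $F_n$, joined by an annulus $A_0$ that comes from $\bdry X_n$. The surfaces $\Sigma_i=\bdry Y_i$ divide $Z$ into a copy of the exterior of $F$ in $H$, $n-1$ copies of $W$, and $E$. These are all simple. Hence $Z$ is simple and each $\Sigma_i$ is incompressible in $Z$.

A curve that is essential in $F^\pm$ is essential in $\bdry Z$. As $\bdry Z$ is incompressible in $Z$, it follows that $F_n$ is incompressible in $X_n$. Therefore $\pi_1(Z)$ injects into $\pi_1(X_n)$, and (T1) holds. Each $W_i$ is a copy of the simple manifold $W$, so (T3) holds.

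A loop in $Y_1$ misses $F_n$, so it is null-homologous in $X_n$. For $i\geq2$, Alexander duality says that the class of a loop in $H_1(Y_{i-1})$ is determined by its linking numbers with the cycles in $U_{i-1}$. Each such cycle bounds in $U_i$ because $\psi$ is null-homotopic. So these linking numbers vanish for loops in $Y_i$. This gives (T2).

Now let $T$ be an incompressible torus in $X_n$, isotoped to meet $F_n$ in as few curves as possible. The curves are essential in both surfaces, and there is at least one since $Z$ contains no incompressible torus. So $T$ is cut into incompressible annuli in $Z$, each parallel to an annulus in $\bdry Z$. If one of the latter lay in $F^+$ or $F^-$, then an innermost such piece of $T$ could be pushed across $F_n$, contrary to minimality. Hence each of them is the union of $A_0$ with collars of $\bdry F^+$ and $\bdry F^-$. Then $T$ may be isotoped into a collar of $\bdry X_n$, and so it is boundary parallel.

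Thus $K_n$ is not a satellite. Since $n\geq3$, Theorem~\ref{thm:tower} shows that $K_n$ is not fibered, so it is neither trivial nor a torus knot. By Thurston's theorem \cite{ThurstonBull}, it is hyperbolic.
\end{proof}

\begin{cor}\label{cor:knots}
For each $n\geq3$, the knot $K_n$ is hyperbolic, has Seifert matrix $V$, and satisfies $\depth(K_n)\geq\lfloor n/3\rfloor$. \qed
\end{cor}

If $V$ is a $2\times2$ matrix, then the non-trivial knot $K_n$ has genus one. This proves Theorem~\ref{thm:main}.

\section{Volume, solvable covers, and closed manifolds}\label{sec:more}

We keep the notation of the previous section, with $e$, $\psi$, and $F$ fixed.

\begin{theorem}\label{thm:volume}
There is a constant $c>0$ such that $\depth(K_n)\geq c\cdot\vol(S^3-K_n)$ for all $n\geq3$.
\end{theorem}

\begin{proof}
The exterior $X_n$ is the union of a copy of the exterior of $\bdry F$ in $H$, $n-1$ copies of $W$, and $E$. Each gluing map is one of three maps that do not depend on $n$. Triangulate the three kinds of piece once and for all, and for each kind of gluing insert a triangulated collar that matches the two sides. This triangulates $X_n$ with at most $Cn$ tetrahedra, where $C$ does not depend on $n$. The volume is at most the number of tetrahedra times the volume $v_3$ of the regular ideal tetrahedron \cite[Chapter 6]{ThurstonNotes}. Since $\lfloor n/3\rfloor\geq n/5$ for $n\geq3$, Corollary~\ref{cor:knots} gives the result with $c=1/(5Cv_3)$.
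\end{proof}

Every finite volume hyperbolic $3$-manifold has a finite cover that fibers over the circle \cite{Agol,Wise}, and so a finite cover of depth $0$. For our examples, a solvable cover cannot bring the depth down unless its derived length is large.

\begin{theorem}\label{thm:covers}
Suppose $M$ contains a tower of height $n$. If $\widetilde M\to M$ is a connected finite regular cover whose deck group is solvable of derived length $\ell$, where $1\leq\ell<n$, then
\[ \depth(\widetilde M)\geq\lfloor (n-\ell)/3\rfloor. \]
\end{theorem}

\begin{proof}
By (T2), the image of $\pi_1(Y_i)$ lies in the commutator subgroup of $\pi_1(Y_{i-1})$. Hence the image of $\pi_1(Y_\ell)$ lies in the $\ell$th derived subgroup of $\pi_1(M)$, which maps trivially to the deck group. So $Y_\ell$ lifts homeomorphically to $\widetilde M$.

Consider the copies of $Y_{\ell+1},\dots,Y_n$ inside one such lift. Their boundaries are $\pi_1$-injective in $\widetilde M$ because they are in $M$. The map $H_1(Y_{\ell+1})\to H_1(\widetilde M)$ is zero because it factors through $H_1(Y_\ell)$. The remaining conditions are inherited from $M$. So these copies form a tower of height $n-\ell$, and Theorem~\ref{thm:tower} applies.
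\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We may assume $k\geq1$. Let $N$ be a connected sum of lens spaces and copies of $S^1\times S^2$ with $H_1(N)\cong A$. By Lemma~\ref{lem:pieces}(a), $N$ contains a genus two handlebody $U$ whose exterior $N'$ is simple. Take $n=3k+1$, and let $Y_1\supset\dots\supset Y_n$ be as in Lemma~\ref{lem:knots}. The manifold $Y_1$ is simple, being a union of copies of $W$ and $E$.

As $Y_1$ lies in $S^3$, the map $H_1(\Sigma_1)\to H_1(Y_1)$ is onto and its kernel is a Lagrangian summand. The same holds for $H_1(\bdry U)\to H_1(U)$. Every symplectic isomorphism between the first homology groups of two closed surfaces is induced by a homeomorphism. So we may glue $Y_1$ to $N'$ by a homeomorphism $\Sigma_1\to\bdry U$ that matches these two kernels. Call the resulting closed oriented manifold $M$. By the Mayer--Vietoris sequence, $H_1(M)$ and $H_1(N)$ are the same quotient of $H_1(N')$. Hence $H_1(M)\cong A$.

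The manifold $M$ is a union of simple pieces along genus two surfaces. So it is irreducible, it contains no incompressible torus, and each $\Sigma_i$ is incompressible in it. It is not Seifert fibered, since $\Sigma_1$ would then be horizontal and would cut $M$ into $I$-bundles, which contain essential annuli. By Thurston's theorem for Haken manifolds \cite{ThurstonBull}, $M$ is hyperbolic. Its depth is finite by \cite{GabaiI} because $A$ is infinite.

Finally, the map $H_1(Y_2)\to H_1(M)$ is zero because it factors through $H_1(Y_1)$. So $Y_2\supset\dots\supset Y_n$ is a tower of height $3k$ in $M$, and $\depth(M)\geq k$ by Theorem~\ref{thm:tower}.
\end{proof}

\section{Problems}

We have only given lower bounds, and we have not determined the depth of any $K_n$.

\begin{prob}
Is every non-negative integer the depth of a hyperbolic knot?
\end{prob}

By Theorem~\ref{thm:volume}, an upper bound for depth in terms of volume could not be sublinear.

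\begin{prob}
Is there a constant $C$ such that $\depth(K)\leq C\cdot\vol(S^3-K)$ for every hyperbolic knot $K$?
\end{prob}

Our obstruction needs many disjoint closed incompressible surfaces. It says nothing about a knot whose exterior has none apart from the boundary torus, nor about foliations of a sutured handlebody.

\begin{prob}
Are there small knots of arbitrarily large depth? Are there knots of arbitrarily large depth that have a minimal genus Seifert surface whose complement is a handlebody?
\end{prob}

Depth and the Morse-Novikov number both measure how far a knot is from being fibered. The examples of \cite{BMG} show that the Morse-Novikov number may be attained only by Seifert surfaces of non-minimal genus, which are never leaves of taut foliations. It is not clear that either invariant should control the other.

\begin{prob}
Are there hyperbolic knots with Morse-Novikov number $2$ and arbitrarily large depth?
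\end{prob}

\end{document}
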